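# Renormalized models and their paracontrolled brackets by a triangular factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Bruned described how renormalization by a preparation map acts on the paracontrolled parametrization of admissible models. We give a short proof of their theorem, including the fact that the renormalized pair is an admissible model on the original structure. One triangular factorization treats degree preserving and general preparation maps together. It shows that the renormalized re-expansion maps are conjugates of the original ones, which gives their bounds directly. We also obtain a closed formula for the renormalized brackets.

## 1. Introduction

### Known results

Bailleul and Hoshino [BH1] attach to a model $(g,\Pi)$ a family of distributions $[\tau]$, its *brackets*. They prove that the brackets of non-positive degree parametrize the admissible models.

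Let $R$ be a preparation map [Br], with renormalization map $M$. The main theorem of Bailleul and Bruned [BB, Theorem 2, stated in full as Theorems 10 and 13] has two parts.

1. If $R$ preserves degrees, the renormalized model is parametrized by the $[M\tau]$. The BPHZ case was noted in the introduction of [BH2].
2. For general $R$, the renormalized brackets are given by an explicit recursion in terms of the original ones.

The main difficulty is to show that the renormalized pair $(g^R,\Pi^R)$ is a model, and in particular to bound $g^R_{yx}$. Two proofs of this bound are known.

- The proof in [BB] treats smooth models by the induction of [Br]. It passes to general models by density, losing $\varepsilon$ in the degrees. It then recovers the loss from the commutator estimates and the existence theorem of [BH1].
- Hairer's proof [H, §8.3] requires the triangularity of a second map $\mathcal T^+\to\mathcal T^+\otimes\mathcal T^+$. This is supplied by a theorem of Hairer and Quastel [HQ, Appendix B].

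The later treatments of preparation maps that I know of, such as [BB2, BH3, PA], build the renormalized objects recursively from smooth noises.

### What is new

The theorem is that of [BB]. What is new is the proof, together with the closed formula (10).

Let $G_x$ and $G^R_x$ be the matrices by which $g_x$ and $g_x^R$ act on trees. The proof rests on the factorization
$$G_xM=D_xG_x^R,$$
in which neither $D_x$ nor its inverse lowers degrees. The renormalized re-expansion map is then $D_y^{-1}\Gamma_{yx}D_x$, and its bound can be read off from this product. I have not found this argument in the literature.

| Step | In [BB] | Here |
|---|---|---|
| Triangularity | Lemmas 4 and 5, Proposition 6 | Identity (13) |
| Degree preserving case | Separate construction, using two cointeraction identities and an antipode computation | The sum in (13) vanishes |
| Bound on $g^R_{yx}$ | Smooth models, induction, density, recovery of the loss; or [HQ] | The conjugation (14) |
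| Bracket formulas | Two telescoping sums over chains of trees | Matrix multiplication |
| Regularity of brackets | Estimates quoted from [BH1] | One block estimate |

We use no lemma of [BB] and no theorem of [BH1], [BH2], [Br] or [HQ]. The inputs are the definition of the regularity structure and elementary properties of Littlewood–Paley blocks.

Some ideas are borrowed, though everything is proved here. Identity (13) is Bruned's recursion ([Br]; [BB, Lemma 5]) evaluated at a character. We derive it from a form of Hairer's intertwining relation for integration maps [H, §5]. The identity $\Pi_x^R=\Pi_xD_x$ is from [H, §8.3]. The statements of Lemma 3 are from [BH1], and its proof is in the spirit of [GIP, BH1].

## 2. Setting and statement

### Trees

A tree is a commutative monomial
$$\tau=Z\,X^k\prod_i\mathcal I_{a_i}\tau_i ,\tag{1}$$
where $Z$ is a monomial in the noise symbols, $k,a_i\in\mathbb N^d$, and the $\tau_i$ are trees. The degree $|\tau|$ is additive, with $|X^k|=|k|$ and $|\mathcal I_a\tau|=|\tau|+\beta-|a|$. We write $\nu(\tau)$ for the number of noises in $\tau$.

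Let $\mathcal B$ be the set of trees of a BHZ regularity structure, and $\mathcal T$ its span. Let $\mathcal A\supset\mathcal T$ be the algebra spanned by all trees (1) with $\tau_i\in\mathcal B$. Let $\mathcal T^+$ be the polynomial algebra generated by the $X_i$ and the symbols $\mathcal I_a^+\tau$, for $\tau\in\mathcal B$ with $|\mathcal I_a\tau|>0$. We set $\mathcal I_a^+\tau=0$ if $|\mathcal I_a\tau|\le0$, and extend $\mathcal I_a$ and $\mathcal I_a^+$ linearly.

The multiplicative map $\Delta:\mathcal A\to\mathcal A\otimes\mathcal T^+$ is given by $\Delta Z=Z\otimes\mathbf 1$, $\Delta X_i=X_i\otimes\mathbf 1+\mathbf 1\otimes X_i$, and
$$\Delta\mathcal I_a\tau=(\mathcal I_a\otimes\mathrm{Id})\Delta\tau+\sum_{k,l}\frac{X^k}{k!}\otimes\frac{X^l}{l!}\,\mathcal I^+_{a+k+l}\tau .\tag{2}$$
By the construction of the structure [H, §8.1; BHZ], $\mathcal T^+$ is a graded Hopf algebra, $\Delta$ is a coaction, and $\Delta\mathcal T\subset\mathcal T\otimes\mathcal T^+$. So the characters $h$ of $\mathcal T^+$ form a group under convolution $*$. This group acts on $\mathcal A$ by the algebra automorphisms $\hat h=(\mathrm{Id}\otimes h)\Delta$, which preserve $\mathcal T$.

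For a tree $\tau\in\mathcal A$, expand in the basis of trees:
$$\Delta\tau=\tau\otimes\mathbf 1+\sum_{\sigma<\tau}\sigma\otimes\tau/\sigma .$$
The *size* of a tree is the triple (number of noises, number of symbols $\mathcal I$, total power of $X$), ordered lexicographically. "Smaller" always refers to size. Three facts are read off from (2).

- **(T1)** $\tau/\sigma$ is homogeneous of degree $|\tau|-|\sigma|>0$.
- **(T2)** If $\sigma<\tau$, then $\sigma$ is smaller than $\tau$. Moreover $\tau/\sigma$ involves only $X$ and generators $\mathcal I_a^+\mu$ with $\mu$ smaller than $\tau$.
- **(T3)** The elements $\tau/\sigma$ generate $\mathcal T^+$. Indeed they include $X_i$ and $(\mathcal I_a\mu)/\mathbf 1=\sum_l \frac{X^l}{l!}\mathcal I^+_{a+l}\mu$, from which one recovers $\mathcal I_a^+\mu$ by downward induction on $|a|$.

### Models

Fix either $w=1$ or $w(x)=1+|x|$. The proof is the same for both choices, which are discussed in Section 7. The symbol $\lesssim$ allows a factor $Cw(x)^mw(y)^m$, where $x,y$ are the base points present. The constants $C,m$ may depend on the symbols involved, but not on points or scales.

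Consider characters $g_x$, $x\in\mathbb R^d$, and a linear map $\Pi:\mathcal T\to\mathcal S'(\mathbb R^d)$. Put
$$f_x=g_x^{-1},\qquad g_{yx}=g_y*f_x,\qquad G_x=\hat g_x,\qquad F_x=G_x^{-1},\qquad \Gamma_{yx}=G_yF_x,\qquad \Pi_x=\Pi F_x .$$
The pair $(g,\Pi)$ is a *model* if
$$|g_x(\theta)|\lesssim1,\qquad |g_{yx}(\theta)|\lesssim|y-x|^{|\theta|},\qquad |\langle\Pi_x\tau,\varphi_x^\lambda\rangle|\lesssim\lambda^{|\tau|}.\tag{3}$$
Here $\theta\in\mathcal T^+$ is homogeneous, $\tau\in\mathcal B$, $0<\lambda\le1$, and $\varphi_x^\lambda=\lambda^{-d}\varphi((\cdot-x)/\lambda)$. The last bound is uniform over smooth $\varphi$ supported in the unit ball with $\|\varphi\|_{C^r}\le1$, for a fixed $r>-\min_{\mathcal B}|\tau|$.

The first bound passes to $f_x$ through the antipode. It therefore implies the second bound when $|y-x|\ge1$.

A model is *admissible* for the kernel $K$ if it takes the prescribed values on polynomials (in particular $\Pi\mathbf 1=1$) and
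$$\Pi\mathcal I_a\tau=\partial^aK*\Pi\tau\quad(\mathcal I_a\tau\in\mathcal B),\qquad f_x(\mathcal I_a^+\tau)=-(\partial^aK*\Pi_x\tau)(x)\quad(|\mathcal I_a\tau|>0).\tag{4}$$

### Brackets

Let $Q_j$, $j\ge-1$, be the standard Littlewood–Paley blocks, and put $P_j=\sum_{i\le j-2}Q_i$. We use the same letters for their kernels. We write $v\in\mathcal C^\alpha$ if $|Q_jv(x)|\lesssim2^{-j\alpha}$.

The paraproduct $\mathsf P_uv=\sum_{j\ge1}(P_ju)(Q_jv)$ converges in $\mathcal S'$ when $u$ is a polynomially bounded function and $v\in\mathcal S'$. Let $\mathsf S=Q_{-1}+Q_0$. This is a smoothing operator, continuous between any two Hölder spaces. The Fourier supports of the blocks give [BCD, Chapter 2]
$$\mathsf P_1=\mathrm{Id}-\mathsf S,\qquad Q_j\mathsf S=0\ \text{ for } j\ge2,\qquad Q_j(P_iu\;Q_iv)=0\ \text{ for } |i-j|>4.\tag{5}$$

We use matrix notation. Let $A_x\tau=\sum_\sigma A_x(\sigma,\tau)\sigma$ be a family of linear maps on $\mathcal T$, and let $c:\mathcal T\to\mathcal S'$ be linear. Set
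$$(c\succ A)\tau=\sum_\sigma\mathsf P_{A(\sigma,\tau)}(c\sigma).$$
All such sums below are finite. If the matrix $C$ does not depend on $x$, bilinearity and (5) give
$$(cC)\succ A=c\succ(CA),\qquad(c\succ A)C=c\succ(AC),\qquad c\succ1=c-\mathsf Sc.\tag{6}$$

Put $N=G-1$. The *bracket map* $b=[\,\cdot\,]$ is the linear map defined recursively by
$$\Pi\tau=[\tau]+\sum_{\sigma<\tau}\mathsf P_{g(\tau/\sigma)}[\sigma],\qquad\text{that is,}\qquad\Pi=b+b\succ N.\tag{7}$$
The commutator $\mathsf R(u,u',v)=\mathsf P_u\mathsf P_{u'}v-\mathsf P_{uu'}v$ has the matrix form
$$\mathsf R(A,B,c)=(c\succ B)\succ A-c\succ(BA).$$

### Renormalization

For a tree $\tau$, let $U_\tau$ be the span of the trees $\sigma$ with $|\sigma|\ge|\tau|$ and $\nu(\sigma)<\nu(\tau)$. Call a linear map $A$ on $\mathcal T$ or $\mathcal A$ *raising* if $A\tau\in\tau+U_\tau$ for every tree $\tau$. Compositions of raising maps are raising. A raising map has a raising inverse, namely
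$$A^{-1}\tau=\sum_{n=0}^{\nu(\tau)}(1-A)^n\tau .$$

A *preparation map* is a raising map $R:\mathcal T\to\mathcal T$ that fixes polynomials and planted trees $\mathcal I_a\tau$, and satisfies $(R\otimes\mathrm{Id})\Delta=\Delta R$. In particular it commutes with every $\hat h$. It is *degree preserving* if each $R\tau$ is homogeneous of degree $|\tau|$.

Define $M$ on $\mathcal T$, and a multiplicative map $M^\times$ on $\mathcal A$ fixing $Z$ and $X$, by the recursion
$$M=M^\times R,\qquad M^\times\mathcal I_a=\mathcal I_aM.\tag{8}$$
As in [BB], it is part of the setting that $M$ maps $\mathcal T$ into itself.

Given a character $f$, define a character $f^R$ and a map $D:\mathcal T\to\mathcal T$ by
$$D=\hat f^{-1}M\widehat{f^R},\qquad f^R(X_i)=f(X_i),\qquad f^R(\mathcal I_a^+\tau)=f(\mathcal I_a^+D\tau)\quad(|\mathcal I_a\tau|>0).\tag{9}$$
By (T2), this is a recursion on size. It expresses the values of $f^R$ and the coefficients of $D$ as fixed polynomials in the values of $f$. The *renormalized pair* is
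$$g_x^R=(f_x^R)^{-1},\qquad\Pi^R=\Pi M .$$
Objects attached to this pair carry a superscript $R$, and $D_x$ is the map $D$ for $f=f_x$.

This is the pair defined in [BB]. Indeed, polynomial dependence means that $f^R=f\circ M^+$ and $D=(\mathrm{Id}\otimes f)\delta$, for a unique algebra morphism $M^+$ of $\mathcal T^+$ and a unique linear map $\delta:\mathcal T\to\mathcal T\otimes\mathcal T^+$. Let $\mathcal M$ be the product of $\mathcal T^+$. Then (9) holds for all $f$ exactly when $M^+X_i=X_i$ and
$$(\mathrm{Id}\otimes\mathcal M)(\Delta\otimes\mathrm{Id})\delta=(M\otimes M^+)\Delta,\qquad M^+\mathcal I_a^+\tau=\mathcal M(\mathcal I_a^+\otimes\mathrm{Id})\delta\tau\quad(|\mathcal I_a\tau|>0).$$
These are the defining relations of $M_R^+$ and $\delta_R$ in [BB].

### The theorem

**Theorem.** *Let $(g,\Pi)$ be an admissible model with bracket map $b=[\,\cdot\,]$, and let $R$ be a preparation map.*

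**(a)** *The pair $(g^R,\Pi^R)$ is an admissible model on the same structure. Its brackets satisfy $[\tau]^R\in\mathcal C^{|\tau|}$ for all $\tau\in\mathcal B$. It is the only admissible model whose brackets of non-positive degree are the $[\tau]^R$.*

**(b)** *If $R$ is degree preserving, then $g^R=g\circ M^+$ and $[\tau]^R=[M\tau]$ for all $\tau\in\mathcal B$.*

**(c)** *For general $R$, put $Lc=c\succ N^R$. Then*
$$b^R=bM+\sum_{n\ge0}(-L)^n\Big(b\succ\big((D-M)G^R\big)\Big),\tag{10}$$
*and the sum is finite on each tree.*

**(d)** *For general $R$, put $\Lambda=\Pi^R\succ F^R$. Then*
$$b^R=\Lambda+\mathsf S\Pi^R+\mathsf R(1-F^R,N^R,b^R),\tag{11}$$
$$\Lambda=b\succ D+\mathsf R(FD,N,b).\tag{12}$$

Parts (a) and (b) contain Theorem 10 and Corollary 14 of [BB]. Part (d) is their Theorem 13 in matrix form, as we check in Section 5.

The right side of (10) contains no renormalized bracket. It consists of iterated paraproducts of the original brackets, with coefficients that are fixed polynomials in $g$. The map $g$ is itself determined by the original brackets (Lemma 3).

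## 3. The factorization

**Lemma 1.** *For every character $f$, the maps $E=\hat f^{-1}M^\times\widehat{f^R}$ on $\mathcal A$ and $D$ on $\mathcal T$ are raising. If $R$ is degree preserving, then $E=M^\times$ and $D=M$.*

*Proof.* The map $E$ is multiplicative and fixes $Z$ and $X$. Since $R$ commutes with $\widehat{f^R}$, we have $D=ER$. So it suffices to prove the claims for $E$.

For a character $h$, put $J_a^h\tau=\sum_k\frac{X^k}{k!}h(\mathcal I^+_{a+k}\tau)$. By the binomial formula, (2) says that
$$\hat h\,(\mathcal I_a-J_a^h)=\mathcal I_a\hat h\quad\text{on }\mathcal T.$$
Using this for $h=f^R$ and then for $h=f$, we get
$$E(\mathcal I_a-J_a^{f^R})=\hat f^{-1}\mathcal I_aM\widehat{f^R}=\hat f^{-1}\mathcal I_a\hat fD=(\mathcal I_a-J_a^f)D .$$
By (9), $J_a^{f^R}\tau$ consists of the terms of $J_a^fD\tau$ with $|k|<|\mathcal I_a\tau|$. Since $E$ fixes polynomials, it follows that
$$E\mathcal I_a\tau=\mathcal I_aD\tau-\sum_{|k|\ge|\mathcal I_a\tau|}\frac{X^k}{k!}\,f(\mathcal I^+_{a+k}D\tau).\tag{13}$$
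The sum vanishes whenever $D\tau$ is homogeneous of degree $|\tau|$, because $|\mathcal I_{a+k}\tau|\le0$ for these $k$.

We prove $E\mu\in\mu+U_\mu$ by induction on the size of $\mu$. This property is stable under products, so it suffices to check it for each factor $\mathcal I_a\tau$ of $\mu$. The trees in $R\tau$ are smaller than $\mu$, so $D\tau=ER\tau\in\tau+U_\tau$. Hence the first term of (13) lies in $\mathcal I_a\tau+U_{\mathcal I_a\tau}$. If $\nu(\tau)>0$, each $X^k$ in the sum lies in $U_{\mathcal I_a\tau}$. If $\nu(\tau)=0$, then $D\tau=\tau$ and the sum vanishes. So $E$ is raising.

If $R$ is degree preserving, so is $M$, by (8). Run the same induction with the hypothesis $E\mu=M^\times\mu$. Then $D\tau=M\tau$, the sum in (13) vanishes, and $E\mathcal I_a\tau=\mathcal I_aM\tau=M^\times\mathcal I_a\tau$. ∎

## 4. The renormalized model

**Lemma 2.** *The pair $(g^R,\Pi^R)$ is an admissible model.*

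*Proof.* The definitions $D_x=G_xMF_x^R$ and $E_x=G_xM^\times F_x^R$ give
$$\Pi_x^R=\Pi_xD_x,\qquad\Gamma^R_{yx}=E_y^{-1}\,\Gamma_{yx}\,E_x.\tag{14}$$
For the second identity, note that $E_y\Gamma_{yx}^R$ and $\Gamma_{yx}E_x$ both equal $G_yM^\times F_x^R$.

The values of $g^R_x$ and the coefficients of $D_x$, $E_x$ and $E_x^{-1}$ are fixed polynomials in the values of $g_x$. They are therefore $\lesssim1$. This gives the first bound in (3). The third follows from (14), since $D_x\tau$ contains only trees of degree at least $|\tau|$.

For the second bound we may assume $|y-x|\le1$. For trees $\sigma<\tau$ in $\mathcal A$, (14) gives the finite sum
$$g_{yx}^R(\tau/\sigma)=\sum_{\sigma',\tau'}E_y^{-1}(\sigma,\sigma')\;\Gamma_{yx}(\sigma',\tau')\;E_x(\tau',\tau).$$
Both $E_x$ and $E_y^{-1}$ are raising, so a nonzero term has $|\tau'|\ge|\tau|$ and $|\sigma'|\le|\sigma|$. By (T1) and (3), its absolute value is
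$$\lesssim|y-x|^{|\tau'|-|\sigma'|}\le|y-x|^{|\tau|-|\sigma|}.$$
By (T3) and multiplicativity, the bound extends to every homogeneous $\theta\in\mathcal T^+$.

It remains to check admissibility. The values on polynomials are unchanged. The first condition in (4) follows from $M\mathcal I_a=\mathcal I_aM$. For the second, let $|\mathcal I_a\tau|>0$. Every tree $\sigma$ in $D_x\tau$ has $|\mathcal I_a\sigma|>0$, so (9), (4) and (14) give
$$f_x^R(\mathcal I_a^+\tau)=f_x(\mathcal I_a^+D_x\tau)=-(\partial^aK*\Pi_xD_x\tau)(x)=-(\partial^aK*\Pi_x^R\tau)(x).\qquad∎$$

## 5. The bracket formulas

**Proof of (c).** By (6) and (7),
$$(1+L)b^R=\Pi M=bM+b\succ(NM),\qquad(1+L)(bM)=bM+b\succ(MN^R).$$
Subtracting, and using $GM=DG^R$, we get
$$(1+L)(b^R-bM)=b\succ(GM-MG^R)=b\succ\big((D-M)G^R\big).$$
The value $(L^nc)\tau$ is a sum over chains $\tau_n<\dots<\tau_1<\tau$, so it vanishes for large $n$. Thus $1+L$ has the inverse $\sum_n(-L)^n$, which gives (10). ∎

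**Proof of (b).** By Lemma 1 we have $D=M$, so (10) reads $b^R=bM$. Lemma 1 also gives $\widehat{h\circ M^+}=(M^\times)^{-1}\hat hM^\times$ for every character $h$. By (T3), a character is determined by its action on $\mathcal A$. Hence $h\mapsto h\circ M^+$ commutes with inversion, and $g^R=g\circ M^+$. ∎

**Proof of (d).** For any matrix function $A$, (7) and the definition of $\mathsf R$ give
$$\Pi\succ A=b\succ(GA)+\mathsf R(A,N,b).\tag{15}$$
We have $\Lambda=\Pi\succ(MF^R)=\Pi\succ(FD)$, so the choice $A=FD$ gives (12).

Now apply (15) to the renormalized model, with $A=1-F^R$. Then $G^RA=N^R$, and (15) becomes
$$\Pi^R-\mathsf S\Pi^R-\Lambda=(\Pi^R-b^R)+\mathsf R(1-F^R,N^R,b^R).$$
This is (11). ∎

**Comparison with [BB, Theorem 13].** The two-variable paraproduct $\overline{\mathsf P}$ used there is linear and satisfies $\overline{\mathsf P}(u(y)v(z))=\mathsf P_uv$. Hence $\Lambda\tau=\overline{\mathsf P}\big((\Pi_y^R\tau)(z)\big)$. The coefficient $D(\sigma,\tau)$ is written $g^{-1}(\tau/^R\sigma)$ there. Inserting $F=\sum_{n\ge0}(-N)^n$, and likewise for $F^R$, turns (11) and (12) into
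$$[\tau]^R=\Lambda\tau+\mathsf S\Pi^R\tau+\sum_{n\ge1}(-1)^{n-1}\!\!\sum_{\tau_{n+1}<\dots<\tau_0=\tau}\!\!\mathsf R\Big(\prod_{i=1}^ng^R(\tau_{i-1}/\tau_i),\ g^R(\tau_n/\tau_{n+1}),\ [\tau_{n+1}]^R\Big),$$
$$\Lambda\tau=\sum_\sigma\mathsf P_{D(\sigma,\tau)}[\sigma]+\sum_{n\ge0}(-1)^n\!\!\sum_{\sigma_{n+1}<\dots<\sigma_0}\!\!\mathsf R\Big(D(\sigma_0,\tau)\prod_{i=1}^ng(\sigma_{i-1}/\sigma_i),\ g(\sigma_n/\sigma_{n+1}),\ [\sigma_{n+1}]\Big).$$
Chains whose lowest tree is $\mathbf 1$ contribute nothing, since $[\mathbf 1]=1$ and $\mathsf P_u1=0$. These are the two formulas of that theorem. The second is printed there with mixed indices $m$ and $n$; the display above has consistent indexing.

## 6. Regularity and uniqueness

Part (a) follows from Lemma 2 and the next lemma, which does not involve renormalization. We prove it so that no estimate has to be imported from [BH1].

**Lemma 3.** *The brackets of any model satisfy $[\tau]\in\mathcal C^{|\tau|}$ for all $\tau\in\mathcal B$. An admissible model is determined by its brackets of non-positive degree.*

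*Proof of regularity.* First, the third bound in (3) extends to any fixed Schwartz function $\psi$. Use a partition of unity to write $\psi=\sum_p\psi_p(\cdot-p)$ over a fine lattice. Each $\psi_p$ is supported in the unit ball, and $\|\psi_p\|_{C^r}$ decays faster than any power of $|p|$. For $y=x+\lambda p$, the identity $\Pi_x=\Pi_y\Gamma_{yx}$ and (3) give
$$|\langle\Pi_x\tau,(\psi_p)_y^\lambda\rangle|\le C\,w(x)^m(1+|p|)^m\,\|\psi_p\|_{C^r}\,\lambda^{|\tau|},$$
which is summable in $p$. In particular,
$$|(Q_j\Pi_x\tau)(x)|\lesssim2^{-j|\tau|}.\tag{16}$$

Next write (7) as $\Pi=\mathsf Sb+b\succ G$. Fix $x$ and multiply on the right by the constant matrix $F_x$. By (6),
$$\Pi_x\tau=[\tau]+\sum_{\sigma<\tau}\Big(f_x(\tau/\sigma)\,\mathsf S[\sigma]+\mathsf P_{g_{\cdot x}(\tau/\sigma)}[\sigma]\Big).\tag{17}$$
Assume inductively that $[\sigma]\in\mathcal C^{|\sigma|}$ for $\sigma<\tau$. Apply $Q_j$ to (17) and evaluate at $x$. The terms containing $\mathsf S$ vanish for $j\ge2$ and are $\lesssim1$ otherwise. By (5), each paraproduct contributes
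$$\sum_{i\ge1,\ |i-j|\le4}\iint Q_j(x-z)\,P_i(z-y)\;g_{yx}(\tau/\sigma)\;(Q_i[\sigma])(z)\,dy\,dz .$$
Up to constants and weights, the last two factors are bounded by $|y-x|^{|\tau|-|\sigma|}$ and $2^{-j|\sigma|}$. The two kernels are Schwartz functions rescaled to scale $2^{-j}$. They absorb the weights, since $w(y)\le w(x)(1+|y-x|)$, and likewise for $z$. So the contribution is
$$\lesssim2^{-j(|\tau|-|\sigma|)}\,2^{-j|\sigma|}=2^{-j|\tau|}.$$
Together with (16), this gives $|Q_j[\tau](x)|\lesssim2^{-j|\tau|}$.

*Proof of uniqueness.* Take two admissible models with the same brackets of non-positive degree. We show by induction on size that they have the same $\Pi\tau$, $[\tau]$ and $f_x(\mathcal I_a^+\tau)$.

By the induction hypothesis and (T2), their maps $F_x$ agree on the invariant subspace spanned by $\tau$ and the smaller trees. So do the inverses $G_x$.

If $|\tau|\le0$, then (7) shows that the two distributions $\Pi\tau$ agree. If $|\tau|>0$, their difference $v$ equals the difference of the two distributions $\Pi_x\tau$, for every $x$. By (3), $\langle v,\varphi_x^\lambda\rangle\to0$ locally uniformly in $x$ as $\lambda\to0$. Hence $v=0$.

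In both cases (7) then determines $[\tau]$, and (4) determines $f_x(\mathcal I_a^+\tau)$. ∎

This completes the proof of the theorem.

## 7. Remarks on conventions

**Growth at infinity.** The paper [BB] leaves the behaviour at infinity implicit. The choice $w=1$ gives global bounds and the usual Hölder–Besov spaces, as in [BH1]. The choice $w=1+|x|$ gives slowly growing models, as in [BH2]. The weight is needed when $g_x(X_i)=x_i$: already the canonical model over a noise $\xi$ has $[X_i\Xi]=x_i\,\mathsf S\xi$. In part (b), each $[\tau]^R$ is a finite linear combination of original brackets of the same degree, so it lies in the unweighted space whenever they do.

**Bounded coordinates.** To work with $w=1$, [BH1] replaces $X$ by finitely many families $X_e$ of bounded local coordinates. The generators $\mathcal I_a^+\tau$ then carry an index $e$, and the Taylor sums in (2) and (13) also run over $e$. To keep (T3), adjoin to $\mathcal A$ symbols $\mathcal I_a^e\tau$ whose Taylor sum uses the single index $e$. The proofs are otherwise unchanged.

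**The torus.** By (13) and $D=ER$, the maps $D_x$ and $E_x$ depend on $f_x$ only through the values $f_x(\mathcal I_a^+\tau)$. For a periodic model these values are periodic in $x$. By (9) and (14), the renormalized model is then periodic too.

**Systems and extended decorations.** For a system of equations, the label $a$ also records a kernel type, which determines $K$ and $\beta$. An extended decoration in the sense of [BHZ] is a noiseless factor included in $Z$, fixed by every $\hat h$ and by $M^\times$. The proofs apply as written in both cases.
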